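# Minimax-Optimal Primal-Dual Algorithms for Quantity-Based Network Revenue Management

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quantity-based network revenue management (NRM), in which customers of finitely many types arrive over $T$ periods and each is accepted or rejected on arrival. Sun, Wang and Zhou (2020) obtained regret $\tilde O(T^{3/8})$ without solving linear programs, under a general-position assumption. Li and Zhang (2026) obtained $O(1)$ regret with a first-order policy that keeps a variable for every type. Their constant depends on the revenue vector.

We determine the best possible constant and attain it with a first-order bid-price algorithm. Up to the scale of the revenues, the minimax regret is $\Theta(\chi)$, where $\chi$ is a condition number that depends only on the consumption matrix and the arrival probabilities. The algorithm does not know these probabilities and needs no non-degeneracy. Its guarantee is uniform over horizons, capacities and revenue gaps. A one-pass version uses $O(m)$ operations per customer and $O(m)$ memory for $m$ resources, and has regret $O(\chi\log^2(2\chi))$.

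## 1. Introduction

In the NRM problem, a seller holds fixed stocks of several resources, such as seats on flight legs. Each customer requests a bundle of resources and offers a price, and the seller must answer at once. Performance is measured by regret, the expected shortfall from the best allocation in hindsight.

Policies that re-solve the deterministic linear program (DLP) have regret bounded independently of the horizon (Jasin and Kumar 2012, Bumpensanti and Wang 2020, Vera and Banerjee 2021). Re-solving is expensive on large platforms, which motivates algorithms that use only gradient steps. Dual gradient descent has regret $O(\sqrt T)$ (Li, Sun and Ye 2020, Balseiro et al. 2023). Sun, Wang and Zhou (2020) reduced this to $O(T^{3/8}(\log T)^{5/4})$ for inputs in general position. Gao et al. (2025) reached $O(\log T)$ when the dual optimum is unique.

The closest work is Li and Zhang (2026), who proved $O(1)$ regret without non-degeneracy. Their policy is primal and stores an acceptance fraction for each type. Its constant depends on the revenue vector through an LP error bound. Their model is broader than ours, since it allows menus of actions and several non-i.i.d. arrival processes.

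Two questions remain for NRM. How large must the constant be, and can a first-order algorithm attain it? Is constant regret possible for an algorithm that keeps only a few vectors of prices and inventories, and so cannot even store the DLP? We answer both.

### 1.1 Overview of main results

Let $m$ and $n$ be the numbers of resources and types. Let $D$ bound the norm of the bid prices, and let $G$ bound the norm of a request. Section 2.1 defines the condition number $\chi$, which satisfies
$$n\le\chi\le G\sqrt m\,\kappa/\lambda_{\min}.$$
Here $\kappa$ is the matrix constant of Sun, Wang and Zhou, and $\lambda_{\min}$ is the smallest arrival probability. Table 1 lists the bounds. In ours, all hidden constants are absolute.

**Table 1.** Regret bounds for NRM with finitely many types.

| Work | Probabilities | Extra assumption | Regret | LP solves |
|---|---|---|---|---|
| Bumpensanti and Wang (2020) | known | none | $O(1)$ | $O(\log\log T)$ |
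| Vera and Banerjee (2021) | known | none | $O(1)$ | $T$ |
| Li, Wang and Zhang (2024) | unknown | none | $O(1)$ | $O(\log\log T)$ |
| Sun, Wang and Zhou (2020) | known | general position | $\tilde O(T^{3/8})$ | 0 |
| Gao et al. (2025) | unknown | unique dual optimum | $O(\log T)$ | 0 |
| Li and Zhang (2026) | unknown | none | $O(1)$, depends on $r$ | 0 |
| **Theorem 1** (one pass) | unknown | none | $O(DG\chi\log^2(2\chi))$ | 0 |
| **Theorem 2** (replay) | unknown | none | $O(DG\min\{\chi,\,n+\sqrt T\})$ | 0 |
| **Theorem 3** (any policy) | known | $n=3$ | $\Omega(DG\min\{\chi,\sqrt T\})$ | any |

Theorem 1 takes one gradient step per customer and stores $O(m)$ numbers. To our knowledge, the best earlier bound with this memory and no non-degeneracy assumption was $O(\sqrt T)$.

Theorem 2 stores recent customers and takes $O(\log^2T)$ gradient steps per period. By Theorem 3, its worst-case order cannot be improved when $T\ge n^2$, even with known probabilities and unlimited computation.

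### 1.2 Other related work

**Bid-price control.** Bid prices from the DLP have regret $O(\sqrt T)$ (Talluri and van Ryzin 1998), and re-solving does not improve this order in general (Jasin and Kumar 2013). Our prices come from a smoothed dual, in the manner of Nesterov (2005). They implement the rule "accept when the fluid fraction is at least one half" of Arlotto and Gurvich (2019) and Vera and Banerjee (2021).

**Regret analysis.** We use an epoch version of the compensated coupling of Vera and Banerjee (2021). The usual argument charges a full compensation whenever the forecast error exceeds an LP sensitivity threshold, which gives a bound quadratic in the sensitivity constant. We charge only the size of the error, which makes the bound linear. Our proximity lemma rests on the conformal decomposition used by Cook et al. (1986); see also Mangasarian and Shiau (1987). Epochs that are short at both ends of the horizon appear in Li, Wang and Zhang (2024). Virtual capacities appear in Sun, Wang and Zhou (2020).

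**First-order methods.** We separate learning from decisions, as Gao et al. (2025) do. Our learner increases its regularization geometrically, an idea of Allen-Zhu (2018) and Davis and Drusvyatskiy (2018). Its inner loop is regularized dual averaging (Xiao 2010). Ma et al. (2025) and Lyu (2026) give first-order algorithms for continuous revenues under non-degeneracy.

**Lower bounds.** Arlotto and Gurvich (2019, Lemma 1) prove a bound of order $1/\lambda_{\min}$ at a suitably chosen horizon. Theorem 3 adapts their three-type example to small requests and to all long horizons. Li and Zhang (2026, Section 3.2) report a construction of J. Zhang with regret exponential in $m$, so dependence on the consumption matrix was already known to be necessary.

## 2. Problem Formulation

The initial capacity is $C\in\mathbb R^m_+$. A customer of type $j\in[n]$ pays $r_j\ge0$ and requests $A_j=(a_{1j},\dots,a_{mj})^\top\in\mathbb R^m_+\setminus\{0\}$. Write $A=[A_1,\dots,A_n]$. One customer arrives in each of $T$ periods. Types are independent, and type $j$ has probability $\lambda_j>0$. An online algorithm must respect the capacities on every sample path. Its revenue is $V^{\rm ALG}$.

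Our algorithms observe the pair $(r_j,A_j)$ of each arrival. They are given $T$, $C$ and two bounds of the kind used by Sun, Wang and Zhou:

- a number $G\ge\max_j\|A_j\|$;
- a positive vector $\bar\alpha$ with $r_j\le\bar\alpha_ia_{ij}$ whenever $a_{ij}>0$.

Put $D=\|\bar\alpha\|$, so that $r_j\le DG$.

Norms are Euclidean unless marked, and $\|Y\|_{L^4}=(\mathbf E\|Y\|^4)^{1/4}$. For $w,x\in\mathbb R^n$, the product $wx$ is coordinatewise. The letter $c$ denotes absolute constants, whose values may change from line to line.

**Hindsight optimum.** If $\Lambda^{\rm all}$ counts the arrivals of each type, then
$$V^{\rm HO}=\max\{r^\top X: AX\le C,\ 0\le X\le\Lambda^{\rm all}\}.$$
The regret is $\mathbf E[V^{\rm HO}-V^{\rm ALG}]$.

**Penalized program.** For $b\in\mathbb R^m$ and $w\in\mathbb R^n_+$, define
$$U(X,b)=r^\top X-\bar\alpha^\top(AX-b)^+,\qquad W(b,w)=\max_{0\le X\le w}U(X,b).$$
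Clearly $V^{\rm HO}\le W(C,\Lambda^{\rm all})$. The function $U$ is concave and positively homogeneous. With $|Z|_*=\|AZ\|+|r^\top Z|/D$, it satisfies
$$|U(X,b)-U(X',b')|\le\min\{DG\|X-X'\|_1,\ D|X-X'|_*\}+D\|b-b'\|.\tag{1}$$

### 2.1 Condition number

Consider the subspaces spanned by sets of columns of $[A\ \ I]$, including $\{0\}$. Let $d_j$ be the smallest distance from $A_j$ to such a subspace that does not contain $A_j$. Define
$$\delta=\min_j\lambda_jd_j,\qquad \chi=G/\delta .$$
Neither quantity depends on $r$, $C$ or $T$, and the algorithms use neither. Since $d_j\le G$, we have $\chi\ge1/\lambda_{\min}\ge n$.

Let $\kappa$ be the largest absolute entry of the inverse of any nonsingular square submatrix of $A$. Then $d_j\ge1/(\kappa\sqrt m)$. To see this, extend $A_j$ and a basis of the subspace to a basis of $\mathbb R^m$, using columns of $[A\ \ I]$. The row of the inverse matrix belonging to $A_j$ is orthogonal to the subspace and has inner product one with $A_j$. Its entries are at most $\kappa$ in absolute value.

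## 3. Learning the Bid Prices

This section gives a subroutine that turns a stream of customers into a bid-price vector.

### 3.1 Preliminaries on smoothed bid prices

Let $\Theta=\prod_i[0,\bar\alpha_i]$, and let $\Pi$ be the projection onto $\Theta$. Let $\mathcal N(\theta)$ be the normal cone of $\Theta$ at $\theta$. Thus $\nu\in\mathcal N(\theta)$ means that $\nu_i\ge0$ whenever $\theta_i>0$, and $\nu_i\le0$ whenever $\theta_i<\bar\alpha_i$.

A dual solution of the DLP does not reveal what fraction of a tied type to accept. Smoothing restores this information. For $\mu>0$, put
$$z_j(\theta)=r_j-\theta^\top A_j,\qquad x_j(\theta)=\min\Big\{1,\max\Big\{0,\frac12+\frac{z_j(\theta)}{2\mu}\Big\}\Big\}.$$
The bid-price rule of a price $\hat\theta$ is $y_j=\mathbf 1\{z_j(\hat\theta)\ge0\}$. It approximately rounds $x(\theta)$ for every nearby $\theta$:
$$\|\hat\theta-\theta\|\le\frac{\mu}{4G}\quad\Longrightarrow\quad|x_j(\theta)-y_j|\le\frac58\ \text{ for all }j.\tag{2}$$

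### 3.2 Primal-dual subroutine

The subroutine runs while another price is posted. The term $\beta y_j$ below accounts for the capacity that the posted price consumes in the meantime.

**Algorithm 1 (Price learning).**

*Input:* an integer $N\ge32$; a target $v\in\mathbb R^m$; a weight $\beta\in[0,1]$; a posted price with rule $y$; a stream of $N$ customers.

1. Set $\mu=DG/N^2$, $K=\lceil3\log_2N\rceil+4$, $M=\lfloor N/K\rfloor$ and $\phi_0=0$.
2. For each stage $k=1,\dots,K$, set $\gamma_k=2^{-k}ND/G$ and $u=0$, and do the following.
   - For $s=1,\dots,M$, set $\theta=\Pi(\phi_{k-1}+\gamma_k(u-v))$, read the next customer $j$, and update
   $$u\leftarrow u+\tfrac{2}{s+1}\big((x_j(\theta)+\beta y_j)A_j-u\big).$$
   - Set $\phi_k=\Pi(\phi_{k-1}+\gamma_k(u-v))$.
3. Return $\hat\theta=\phi_K$.

Each step takes $O(m)$ operations and uses only the pair $(r_j,A_j)$ just read.

### 3.3 Analysis

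**Proposition 1.** *Suppose the stream is i.i.d. from any distribution $\pi$ on $[n]$. There are $\theta\in\Theta$, $\nu\in\mathcal N(\theta)$ and $g\in\mathbb R^m$, all functions of the stream, such that*
$$\|\hat\theta-\theta\|\le\frac{\mu}{4G},\qquad A(\pi x(\theta))+\beta A(\pi y)-v=\nu-g,\qquad\|g\|_{L^4}\le\frac{cG\log N}{\sqrt N}.$$

The two errors have very different sizes. The price error is of order $N^{-2}$, while the capacity error $g$ is of statistical size. Each stage approximates a proximal step, and the errors of the stages add in squares. The proof is in Appendix A.

## 4. An Algorithm with Optimal Constant Regret

### 4.1 A proximity property

The next lemma shows that a small capacity error can be repaired at almost no cost. Its bounds do not involve gaps between revenues.

**Lemma 1.** *Let $w\in\mathbb R^n_+$, $b\in\mathbb R^m$, $\theta\in\Theta$ and $\nu\in\mathcal N(\theta)$. Put $x=x(\theta)$ and $h=A(wx)-b-\nu$.*

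1. *We have $U(wx,b)\ge W(b,w)-\mu\|w\|_1-2D\|h\|$.*
2. *Some $X\in[0,w]$ satisfies $U(X,b)\ge W(b,w)-\mu\|w\|_1$ and $|X_j-w_jx_j|\le\|h\|/d_j$ for all $j$.*
3. *If $(\theta',\nu',x',h')$ is another such tuple for the same $w,b,\mu$, then $w_j|x_j-x_j'|\le\|h-h'\|/d_j$ for all $j$.*

### 4.2 Algorithm

Divide the horizon into epochs. Epoch $e$ starts in period $t_e$, has $\tau_e=T-t_e+1$ periods to go, and has length $\ell_e$, where
$$t_1=1,\qquad \ell_e=\max\{1,\lfloor\min(t_e,\tau_e)/64\rfloor\},\qquad t_{e+1}=t_e+\ell_e.$$
One price is posted throughout each epoch while the next one is learned. The algorithm tracks the real inventory $B$ and a virtual inventory $b$, which may become negative.

**Algorithm 2 (Bid-price control).** Set $B=b=C$ and $\theta^1=0$. In each epoch $e$:

1. If $\ell_e\ge32$, start Algorithm 1 with $v=b/\tau_{e+1}$, $\beta=\ell_e/\tau_{e+1}$ and posted price $\theta^e$. Feed it in one of two modes.
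   - *One pass:* $N=\ell_e$, and the stream consists of the customers of epoch $e$.
   - *Replay:* $N=\ell_e\lceil\log_2(2\ell_e)\rceil^2$, and the stream consists of independent uniform draws from the customers of epoch $e-1$. The steps are spread evenly over epoch $e$.
2. When a customer of type $j$ arrives, compute $y^e_j=\mathbf 1\{r_j\ge A_j^\top\theta^e\}$ and set $b\leftarrow b-y_j^eA_j$. If $y_j^e=1$ and $A_j\le B$, accept and set $B\leftarrow B-A_j$. Otherwise reject.
3. Let $\theta^{e+1}$ be the output of Algorithm 1, or $0$ if it was not started.

### 4.3 Regret analysis

**Theorem 1.** *In one-pass mode, Algorithm 2 uses $O(m)$ memory and $O(m)$ arithmetic operations per period. For every instance,*
$$\mathbf E[V^{\rm HO}-V^{\rm ALG}]\le c\,DG\min\{\chi\log^2(2\chi),\ n+\sqrt T\log(2T)\}.$$

**Theorem 2.** *In replay mode, Algorithm 2 uses $O(m\log^2(2T))$ arithmetic operations per period. For every instance,*
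$$\mathbf E[V^{\rm HO}-V^{\rm ALG}]\le c\,DG\min\{\chi,\ n+\sqrt T\}.$$

For example, suppose $A$ is a totally unimodular $0/1$ matrix with at most $L$ ones per column. Then $\kappa=1$, and Theorem 2 gives regret $O(mL\,r_{\max}/\lambda_{\min})$, where $r_{\max}=\max_jr_j$.

We outline the proof. Let $b^e$ be the virtual inventory at the start of epoch $e$. Let $\Lambda^e$ count the arrivals in that epoch, and put $\Lambda^{\ge e}=\sum_{e'\ge e}\Lambda^{e'}$. Define the epoch loss
$$R_e=W(b^e,\Lambda^{\ge e})-r^\top(\Lambda^ey^e)-W(b^{e+1},\Lambda^{\ge e+1}).$$

**Lemma 2.** *On every sample path, $V^{\rm HO}-V^{\rm ALG}\le\sum_eR_e+DG\sqrt n$.*

The learned fractions agree with the posted rule on a constant share of each type. By Lemma 1, so does a nearly optimal hindsight allocation. Such an allocation can therefore absorb the decisions of a whole epoch. This gives the following bound.

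**Proposition 2.** *Let $\varepsilon(\ell)=\log(2\ell)/\sqrt\ell$ in one-pass mode and $\varepsilon(\ell)=1/\sqrt\ell$ in replay mode. Every epoch has $R_e\le DG\ell_e$. If $\ell=\ell_e\ge288$, then*
$$\mathbf E R_e\le cDG\Big(\ell\min\{\varepsilon(\ell),\chi^3\varepsilon(\ell)^4\}+\frac1\ell+\sum_j\min\Big\{\lambda_j\ell,\frac1{\lambda_j\ell}\Big\}\Big).$$

Lemmas 1 and 2 and Proposition 2 are proved in Appendix B.

*Proof of Theorems 1 and 2.* The operation counts follow from the description of the algorithm. In one-pass mode, only a fixed number of vectors in $\mathbb R^m$ are stored.

If $2^i\le\ell_e<2^{i+1}$, then $\min(t_e,\tau_e)<2^{i+7}$. Hence at most $256$ epochs have lengths in this range. It follows that the epochs with $\ell_e<288$ cost at most $cDG$ in total. It also follows that the sums over $e$ of $1/\ell_e$, and of $\min\{\lambda_j\ell_e,1/(\lambda_j\ell_e)\}$ for each $j$, are at most $c$. By Lemma 2 and Proposition 2, the regret is at most
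$$cDG\Big(n+\sum_{i\ge0:\,2^i\le T}2^i\min\{\varepsilon(2^i),\chi^3\varepsilon(2^i)^4\}\Big).$$

In replay mode, the summand is $\min\{2^{i/2},\chi^32^{-i}\}$. Splitting at $2^{i/2}=\chi$ bounds the sum by $c\chi$. Using only the first entry bounds it by $c\sqrt T$.

In one-pass mode, the summand is at most $\min\{(i+1)2^{i/2},\chi^3(i+1)^42^{-i}\}$. Splitting at $2^{i/2}=\chi\log(2\chi)$ bounds the sum by $c\chi\log^2(2\chi)$. Using only the first entry bounds it by $c\sqrt T\log(2T)$.

Since $n\le\chi$, both theorems follow. ∎

## 5. Lower Bound

**Theorem 3.** *Let $\chi_0\ge16$ and $T\ge2^{22}$. There is an instance with one resource, three types and $\chi\le\chi_0$ on which every online policy, even one that knows $\lambda$, has regret at least $2^{-16}DG\min\{\chi_0,\sqrt T\}$.*

*Proof.* Put $1/\delta=\min\{\chi_0,\sqrt T/128\}\ge16$. Choose any $a\le1$ and $\lambda_2\le1/4$ with $a\lambda_2=\delta$. The three types have (revenue, request, probability) equal to
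$$(1,\,1,\,\tfrac12),\qquad(a/2,\,a,\,\lambda_2),\qquad(0,\,1,\,\tfrac12-\lambda_2).$$
Let $C=(1+\delta)T/2$. Then $D=G=1$ and $\chi=1/\delta$. Other values of $D$ and $G$ follow by rescaling.

For a set $S$ of periods, let $X_S$ and $Y_S$ count the arrivals of types 1 and 2, and let $I_S=[X_S,X_S+aY_S]$. The hindsight value on $S$ with capacity $b\ge0$ is
$$\tfrac12\big(b+X_S-\operatorname{dist}(b,I_S)\big).$$

Choose an integer $\tau$ with $1/(16\delta)\le\sqrt\tau\le1/(8\delta)$. Let $S$ be the last $\tau$ periods, and let $b$ be the policy's inventory when $S$ begins. Its revenue before $S$ is at most $\frac12(C-b+X_{[T]\setminus S})$. Its revenue on $S$ is at most the hindsight value. Therefore
$$2\,\mathbf E[V^{\rm HO}-V^{\rm ALG}]\ge\mathbf E\operatorname{dist}(b,I_S)-\mathbf E\operatorname{dist}(C,I_{[T]}).$$

The count $X_S$ is independent of $b$ and has median $\tau/2$. Hölder's inequality with the second and fourth moments gives $\mathbf E|X_S-\tau/2|\ge\sqrt{\tau/12}$. Hence
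$$\mathbf E\operatorname{dist}(b,I_S)\ge\mathbf E|X_S-b|-a\,\mathbf EY_S\ge\frac{\sqrt\tau}4-\delta\tau\ge\frac1{128\,\delta}.$$

The endpoints of $I_{[T]}$ have means $C\mp\delta T/2$ and fourth central moments at most $3T^2$. Using $(s-s_0)^+\le s^4/s_0^3$ for $s_0>0$, and $T\ge2^{14}/\delta^2$, we get
$$\mathbf E\operatorname{dist}(C,I_{[T]})\le\frac{48}{\delta^3T}\le\frac1{256\,\delta}.$$
The regret is thus at least $1/(512\,\delta)$. ∎

The split of $\delta$ between $a$ and $\lambda_2$ was free. So rare types and ill-conditioned requests each force the bound, and their effects multiply. The integrality gap of this instance is at most one, so the bound is not an effect of rounding.

## 6. Conclusion

The minimax constant regret of quantity-based NRM is of order $DG\chi$. A first-order bid-price algorithm attains it with unknown arrival probabilities and no non-degeneracy assumption. With one pass and $O(m)$ memory, we attain it up to a factor $\log^2(2\chi)$. We do not know whether that factor can be removed under the same restrictions. The absolute constants have not been optimized.

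## Appendix A. Proofs for Algorithm 1

Put $\xi_j(\theta)=(x_j(\theta)+\beta y_j)A_j$ and $\bar\xi=\sum_j\pi_j\xi_j$. These vectors, and all values of $u$, have norm at most $2G$. Any two of them differ by at most $H=4G$. Since $x_j$ is nondecreasing in $z_j$,
$$\langle\theta-\theta',\bar\xi(\theta)-\bar\xi(\theta')\rangle\le0.\tag{3}$$
By Brouwer's theorem, each stage has a point $\phi_k^*\in\Theta$ with
$$\phi_k^*=\Pi\big(\phi_{k-1}+\gamma_k(\bar\xi(\phi_k^*)-v)\big).$$
Put $\Delta_k=\|\phi_k-\phi_k^*\|/\gamma_k$. The projection is nonexpansive, so $\Delta_k\le H$.

### A.1 Lemma 3

**Lemma 3.** *For every stage $k$, $(\mathbf E\Delta_k^4)^{1/2}\le8H^2/M$.*

*Proof.* Condition on the earlier stages and write $\gamma=\gamma_k$. The function
$$\psi(u)=\max_{\theta\in\Theta}\Big\{\theta^\top(u-v)-\frac{\|\theta-\phi_{k-1}\|^2}{2\gamma}\Big\}$$
is convex. Its gradient $\nabla\psi(u)=\Pi(\phi_{k-1}+\gamma(u-v))$ is $\gamma$-Lipschitz. So its Bregman divergence $\Psi(u,u')=\psi(u)-\psi(u')-\langle\nabla\psi(u'),u-u'\rangle$ satisfies
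$$\frac{\|\nabla\psi(u)-\nabla\psi(u')\|^2}{2\gamma}\le\Psi(u,u')\le\frac\gamma2\|u-u'\|^2.\tag{4}$$

Let $u^*=\bar\xi(\phi_k^*)$, so that $\nabla\psi(u^*)=\phi_k^*$. Let $u_s$ be the value of $u$ after step $s$. Put
$$\theta_s=\nabla\psi(u_{s-1}),\qquad f_s=\theta_s-\phi_k^*,\qquad\Psi_s=\Psi(u_s,u^*).$$
Let $\xi^{(s)}$ be the vector $\xi_j(\theta_s)$ sampled at step $s$. The three-point identity and (4) give
$$\Psi_s\le\Psi_{s-1}+\frac2{s+1}\langle f_s,\xi^{(s)}-u_{s-1}\rangle+\frac{2\gamma H^2}{(s+1)^2}.$$

Split the inner product into three parts.

- $Z_s=\langle f_s,\xi^{(s)}-\bar\xi(\theta_s)\rangle$ has conditional mean zero, and $|Z_s|\le H\|f_s\|$.
- $\langle f_s,\bar\xi(\theta_s)-u^*\rangle\le0$ by (3).
- $\langle f_s,u^*-u_{s-1}\rangle=-\Psi_{s-1}-\Psi(u^*,u_{s-1})\le-\Psi_{s-1}-\|f_s\|^2/(2\gamma)$ by (4).

Multiplying by $s(s+1)/2$ and summing gives
$$\frac{M(M+1)}2\Psi_M\le\sum_{s=1}^Ms\Big(Z_s-\frac{\|f_s\|^2}{2\gamma}\Big)+M\gamma H^2.$$

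Put $\sigma=1/(M\gamma H^2)$. By Hoeffding's lemma, the conditional mean of $\exp(\sigma sZ_s)$ is at most
$$\exp(\sigma^2s^2H^2\|f_s\|^2/2)\le\exp(\sigma s\|f_s\|^2/(2\gamma)).$$
Hence $\mathbf E\exp(\sigma M(M+1)\Psi_M/2)\le\exp(1)$. By (4), $\Psi_M\ge\gamma\Delta_k^2/2$. So $Y=M\Delta_k^2/(4H^2)$ satisfies $\mathbf E\exp(Y)\le\exp(1)$, which implies $\mathbf EY^2\le4$. ∎

### A.2 Proposition 1

*Proof.* Put $g_k=(\phi_{k-1}-\phi_k^*)/\gamma_k$. The fixed-point equation says that
$$g_k=v-\bar\xi(\phi_k^*)+\nu_k\quad\text{for some }\nu_k\in\mathcal N(\phi_k^*).$$
By (3) and the monotonicity of the normal cone,
$$\langle g_{k+1}-g_k,\phi_{k+1}^*-\phi_k^*\rangle\ge0.$$

Let $f=(\phi_k-\phi_k^*)/\gamma_{k+1}$, so that $\|f\|=2\Delta_k$. Then $\phi_{k+1}^*-\phi_k^*=\gamma_{k+1}(f-g_{k+1})$, and therefore $\langle g_{k+1}-g_k,g_{k+1}-f\rangle\le0$. Thus $g_{k+1}$ lies in the ball with diameter $[g_k,f]$. By the parallelogram law,
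$$\|g_{k+1}\|^2\le\Big(\frac{\|g_k+f\|+\|g_k-f\|}2\Big)^2\le\|g_k\|^2+4\Delta_k^2.$$

Also $\|g_1\|\le D/\gamma_1=2G/N$. Since $N\ge32$, we have $K\le N$ and $M\ge N/(2K)$. Minkowski's inequality and Lemma 3 give
$$\|g_K\|_{L^4}^2\le\frac{4G^2}{N^2}+\frac{32KH^2}M\le\frac{cG^2\log^2N}N.$$

Finally, $\gamma_K\le\mu/(16G^2)$, so $\|\phi_K-\phi_K^*\|\le H\gamma_K\le\mu/(4G)$. Take $(\theta,\nu,g)=(\phi_K^*,\nu_K,g_K)$. ∎

## Appendix B. Proofs for Algorithm 2

### B.1 Lemma 1

Call $(p',q')$ a *part* of $(p,q)$ if each of its coordinates lies between zero and the corresponding coordinate of $(p,q)$.

**Decomposition.** If $Ap+q=h$, then $(p,q)$ is the sum of two parts $(p^0,q^0)$ and $(p^1,q^1)$ with
$$Ap^1+q^1=0,\qquad|p_j^0|\le\|h\|/d_j\ \text{ for all }j.\tag{5}$$

To prove this, consider the solutions of $Ap'+q'=h$ in which every coordinate is zero or has the sign of the corresponding coordinate of $(p,q)$. They form a pointed polyhedron containing $(p,q)$. So $(p,q)$ is a convex combination $(p^0,q^0)$ of vertices plus a recession direction $(p^1,q^1)$. Both terms obey the sign pattern, so both are parts.

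The support of a vertex consists of linearly independent columns of $[A\ \ I]$. Suppose a vertex has $p_j'\ne0$, and let $L$ be the span of its other columns. Then $\|h\|\ge\operatorname{dist}(h,L)=|p'_j|\operatorname{dist}(A_j,L)\ge|p_j'|d_j$. This proves (5).

*Proof of statements 1 and 2.* Let $X^*$ attain $W(b,w)$. Put $\nu^*=AX^*-b$, $p=wx-X^*$ and $q=\nu^*-\nu$, so that $Ap+q=h$. Let $(p',q')$ be any part of $(p,q)$. Then $X^*+p'\in[0,w]$. We claim that
$$z_j(\theta)p_j'\ge-\mu|p_j'|,\qquad\bar\alpha_i(\nu_i^*-q_i')^+\le\bar\alpha_i(\nu_i^*)^+-\theta_iq_i'.\tag{6}$$

For the first inequality, $z_j(\theta)\ge\mu$ forces $x_j=1$ and $p_j'\ge0$, while $z_j(\theta)\le-\mu$ forces $x_j=0$ and $p_j'\le0$. The remaining case is immediate.

For the second, note that $\nu_i^*-q_i'$ lies between $\nu_i^*$ and $\nu_i$.

- Suppose $q_i'>0$. Either $\theta_i=0$, and the claim is trivial, or $\nu_i\ge0$, and the positive part falls by exactly $q_i'$.
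- Suppose $q_i'<0$. Either $\theta_i=\bar\alpha_i$, and the claim is trivial, or $\nu_i\le0$, and both positive parts vanish.

Put $\tilde h=Ap'+q'$, so that $A(X^*+p')-b=\nu^*-q'+\tilde h$. By (6),
$$\begin{aligned}U(X^*+p',b)-W(b,w)&\ge r^\top p'+\theta^\top q'-D\|\tilde h\|\\&=\sum_jz_j(\theta)p_j'+\theta^\top\tilde h-D\|\tilde h\|\\&\ge-\mu\|w\|_1-2D\|\tilde h\|.\end{aligned}$$
Taking $(p',q')=(p,q)$ proves statement 1. Taking $(p',q')=(p^1,q^1)$ from (5) proves statement 2, with $X=X^*+p^1=wx-p^0$.

*Proof of statement 3.* Put $p=w(x-x')$ and $q=\nu'-\nu$, so that $Ap+q=h-h'$. Decompose as in (5). Then
$$0=(\theta'-\theta)^\top(Ap^1+q^1)=\sum_j\big(z_j(\theta)-z_j(\theta')\big)p_j^1+\sum_i(\theta_i'-\theta_i)q_i^1.$$
Every term in the second sum is nonnegative, by the definition of $\mathcal N$. Since $x_j$ is nondecreasing in $z_j$, the $j$th term of the first sum is positive whenever $p_j^1\ne0$. Hence $p^1=0$, and (5) gives the claim. ∎

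### B.2 Lemma 2

*Proof.* Let $\tilde V=\sum_er^\top(\Lambda^ey^e)$, and let $b^{\rm end}$ and $B^{\rm end}$ be the final inventories. Telescoping gives
$$V^{\rm HO}\le W(C,\Lambda^{\rm all})=\sum_eR_e+\tilde V-\bar\alpha^\top(-b^{\rm end})^+.$$

Call a customer *blocked* if the posted rule accepts her but the real inventory does not suffice. Assign each blocked customer to one resource $i$ that is short. Her revenue is at most $\bar\alpha_i$ times her request for $i$.

Put $\hat a_i=\max_ja_{ij}$. If any customer is assigned to $i$, then $B_i^{\rm end}<\hat a_i$. The total request for $i$ from all blocked customers then equals
$$B_i^{\rm end}-b_i^{\rm end}\le\hat a_i+(-b_i^{\rm end})^+.$$
Therefore $\tilde V-V^{\rm ALG}\le\bar\alpha^\top\hat a+\bar\alpha^\top(-b^{\rm end})^+$. Finally, $\|\hat a\|^2\le\sum_j\|A_j\|^2\le nG^2$. ∎

### B.3 Lemma 4

Fix an epoch $e$. From here on, write $\ell,\tau,b,y,\Lambda$ for $\ell_e,\tau_e,b^e,y^e,\Lambda^{\ge e}$. For $X\in[0,\Lambda]$, define the *agreement* of $X$ with the posted rule by
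$$\operatorname{agr}_j(X)=\begin{cases}X_j,&y_j=1,\\\Lambda_j-X_j,&y_j=0.\end{cases}$$

**Lemma 4.** *We always have $R_e\le DG\ell$. Suppose that $\ell\le\tau/64$, and that $X\in[0,\Lambda]$ satisfies $\operatorname{agr}_j(X)\ge\lambda_j\tau/32$ for all $j$ in a set $J$. Then*
$$R_e\le\frac{64\ell}\tau\big(W(b,\Lambda)-U(X,b)\big)+DG\sum_j\Big[(\Lambda_j^e-2\lambda_j\ell)^++2\lambda_j\ell\,\mathbf 1\{j\notin J\}\Big].$$

*Proof.* Take any $X'\in[0,\Lambda]$. Move coordinate $j$ toward $y_j\Lambda_j$ by $(\Lambda_j^e-\operatorname{agr}_j(X'))^+$. The result $X''$ satisfies $X''-\Lambda^ey\in[0,\Lambda^{\ge e+1}]$. Hence
$$U(X'',b)\le r^\top(\Lambda^ey)+W(b^{e+1},\Lambda^{\ge e+1}).$$
By (1),
$$R_e\le W(b,\Lambda)-U(X',b)+DG\sum_j\big(\Lambda_j^e-\operatorname{agr}_j(X')\big)^+.$$

For the first claim, let $X'$ be a maximizer $X^*$ of $W(b,\Lambda)$. For the second, let $X'=(1-\sigma)X^*+\sigma X$ with $\sigma=64\ell/\tau$. Then $\operatorname{agr}_j(X')\ge2\lambda_j\ell$ on $J$, and the concavity of $U$ gives the claim. ∎

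### B.4 Proposition 2

We use two elementary estimates. First, a sum of $k$ independent centered vectors of norm at most $L$ has fourth moment at most $3k^2L^4$. So if $f\in[0,1]^n$ is independent of a block of $k$ arrivals with counts $\Lambda'$, then
$$\big\|\,|(\Lambda'-k\lambda)f|_*\big\|_{L^4}\le cG\sqrt k.\tag{7}$$
Second, if $Y$ is binomial with mean $a$, then
$$\mathbf P(Y<a/2)\le\exp(-a/8),\qquad\mathbf E(Y-2a)^+\le\min\{a,\exp(-a/3)\}.\tag{8}$$
The first bound is Chernoff's. The second uses $s^+\le2^s$ and $\mathbf E2^Y\le\exp(a)$.

*Proof of Proposition 2.* The first claim is in Lemma 4. Now let $\ell\ge288$, so that $\ell\le\tau/64$.

For every epoch $e'$ we have $\min(t_{e'},\tau_{e'})<128\ell_{e'}$, and hence $\ell_{e'+1}\le3\ell_{e'}$. Therefore $\ell_{e-1}\ge\ell/3$ and $\ell_{e-2}\ge\ell/9\ge32$. Also $\ell_{e-1}+\ell_{e-2}\le\tau_{e-2}/32\le\tau$.

Apply Proposition 1 to the run of Algorithm 1 in epoch $e-1$, conditionally on the history before that epoch. It yields $\theta,\nu,g$ and $x=x(\theta)$, all determined before epoch $e$. By (2) and the choice of $N$,
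$$|x_j-y_j|\le\frac58,\qquad\mu\le\frac{9DG}{\ell^2},\qquad\|g\|_{L^4}\le cG\varepsilon(\ell).$$

In each mode we construct a set $J$, random variables $\eta,S\ge0$ with $\|\eta\|_{L^4}\le cG\varepsilon(\ell)$, and an allocation $X\in[0,\Lambda]$. They will satisfy the agreement hypothesis of Lemma 4, together with
$$\frac{W(b,\Lambda)-U(X,b)}\tau\le2\mu+7D\eta\,\mathbf 1\{\eta>\delta/16\}+DGS.\tag{9}$$

**One-pass mode.** Let $J=\{j:\Lambda_j\ge\lambda_j\tau/2\}$ and $S=0$. Put $h=A(\Lambda x)-b-\tau\nu$ and $\eta=\|h\|/\tau$. Proposition 1 with $\pi=\lambda$ gives
$$h=A\big((\Lambda-\tau\lambda)x\big)+A\big((\Lambda^{e-1}-\ell_{e-1}\lambda)y^{e-1}\big)-\tau g.$$
So (7) gives the required bound on $\eta$. On $J$ we have $\operatorname{agr}_j(\Lambda x)\ge3\lambda_j\tau/16$.

If $\eta>\delta/16$, take $X=\Lambda x$ and use Lemma 1(1). Otherwise take $X$ from Lemma 1(2), which changes coordinate $j$ by at most $\|h\|/d_j\le\lambda_j\tau/16$. In both cases the agreement hypothesis and (9) hold.

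**Replay mode.** Here $\pi=\hat\lambda=\Lambda^{e-2}/\ell_{e-2}$. The vector $x$ depends on $\hat\lambda$, so we compare it with a reference solution that does not.

The vectors $b^{e-2}$, $y^{e-2}$ and $y^{e-1}$ are determined by the arrivals before epoch $e-2$ and by internal randomness. The same is then true of
$$\bar b=\big(b^{e-2}-\ell_{e-2}A(\lambda y^{e-2})-\ell_{e-1}A(\lambda y^{e-1})\big)/\tau.$$
Choose, as a function of $\bar b$, a fixed point $\theta^\circ$ of the map $\theta'\mapsto\Pi(\theta'+A(\lambda x(\theta'))-\bar b)$. Then $x^\circ=x(\theta^\circ)$ is independent of $\hat\lambda$, and
$$\nu^\circ=A(\lambda x^\circ)-\bar b\in\mathcal N(\theta^\circ).$$

Define
$$\omega_j=\min\Big\{1,\frac{\hat\lambda_j}{2\lambda_j}\Big\},\qquad\check x=x^\circ+\omega(x-x^\circ),\qquad S=\|(\hat\lambda-2\lambda)^+\|_1,$$
and let $J=\{j:\Lambda_j\ge\lambda_j\tau/2,\ \hat\lambda_j\ge\lambda_j/2\}$. Put $h_1=A(\hat\lambda x)-\bar b-\nu$. Proposition 1 gives
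$$h_1=-g+A\big((\lambda-\hat\lambda)(\ell_{e-2}y^{e-2}+\ell_{e-1}y^{e-1})\big)/\tau.$$
Set
$$\eta=\|h_1\|+|(\hat\lambda-\lambda)x^\circ|_*+|(\Lambda/\tau-\lambda)x^\circ|_*+|(\Lambda/\tau-\lambda)\check x|_*+\|\bar b-b/\tau\|.$$
The last term is the sampling error of the consumption in epochs $e-2$ and $e-1$, divided by $\tau$. By (7) and the bound on $g$, each of the five terms has $L^4$ norm at most $cG/\sqrt\ell$.

The reference solution has residuals
$$h_2=A(\hat\lambda x^\circ)-\bar b-\nu^\circ,\qquad h_3=A(\Lambda x^\circ)-b-\tau\nu^\circ.$$
They satisfy $\|h_1\|+\|h_2\|\le\eta$ and $\|h_3\|\le\tau\eta$.

*Case 1: $\eta\le\delta/16$.* Lemma 1(3) with weights $\hat\lambda$ and capacity $\bar b$ gives $|x_j-x_j^\circ|\le1/8$ on $J$. Hence $\operatorname{agr}_j(\Lambda x^\circ)\ge\lambda_j\tau/8$ on $J$. Apply Lemma 1(2) to $x^\circ$ with weights $\Lambda$ and capacity $b$. It gives an $X$ with agreement at least $\lambda_j\tau/16$ on $J$ and $U(X,b)\ge W(b,\Lambda)-\mu\tau$.

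*Case 2: $\eta>\delta/16$.* Take $X=\Lambda\check x$. On $J$ we have $\omega_j\ge1/4$, so
$$\operatorname{agr}_j(X)\ge\tfrac14\cdot\tfrac38\cdot\tfrac12\lambda_j\tau\ge\lambda_j\tau/32.$$
Write $\bar U(Z)=U(Z,\bar b)$. Lemma 1(1) and (1) give
$$W(b,\Lambda)/\tau\le U(\Lambda x^\circ,b)/\tau+\mu+2D\eta\le\bar U(\lambda x^\circ)+\mu+3D\eta,$$
$$\bar U(\hat\lambda x)\ge\bar U(\hat\lambda x^\circ)-\mu-2D\eta\ge\bar U(\lambda x^\circ)-\mu-3D\eta.$$
By the definition of $\omega$,
$$\lambda\check x=\tfrac12\lambda x^\circ+\tfrac12\hat\lambda x+\tfrac12(\lambda-\hat\lambda)x^\circ-\tfrac12(\hat\lambda-2\lambda)^+(x-x^\circ).$$
So (1) and concavity give
$$U(X,b)/\tau\ge\bar U(\lambda\check x)-D\eta\ge\tfrac12\bar U(\lambda x^\circ)+\tfrac12\bar U(\hat\lambda x)-2D\eta-DGS.$$
These three inequalities together prove (9).

**Expectations.** Insert (9) into Lemma 4. We have $\ell\mu\le9DG/\ell$, and
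$$\mathbf E\big[\eta\,\mathbf 1\{\eta>\delta/16\}\big]\le\min\{\mathbf E\eta,\ (16/\delta)^3\mathbf E\eta^4\}\le cG\min\{\varepsilon(\ell),\chi^3\varepsilon(\ell)^4\}.$$
Since $\tau\ge\ell$ and $\ell_{e-2}\ge\ell/9$, the bounds (8) show that each of
$$\mathbf E(\Lambda_j^e-2\lambda_j\ell)^+,\qquad\lambda_j\ell\,\mathbf P(j\notin J),\qquad\ell\,\mathbf E(\hat\lambda_j-2\lambda_j)^+$$
is at most $c\min\{\lambda_j\ell,1/(\lambda_j\ell)\}$. The third quantity occurs only in replay mode. Summing over $j$ completes the proof. ∎
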